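\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\rme}{{\mathrm{e}}}
\newcommand{\rmi}{{\mathrm{i}}}

\begin{document}

\begin{center}
\begin{LARGE}
One graph in multi-marginal optimal transport: \\
the optimal number of unknowns, general state spaces, \\
and a Coulomb counterexample \\
\end{LARGE}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Friesecke and V\"ogler showed that the symmetric $N$-marginal Kantorovich problem on $\ell$ states has a minimizer described by $\ell\cdot(N+1)$ unknowns. We lower this to $\ell\cdot(N-1)$, the number of unknowns in the Monge ansatz, and prove that this is asymptotically optimal. We also remove the finiteness assumption: on every Polish space, and for every lower semicontinuous cost bounded below, some minimizer is concentrated on a Borel set which is the symmetrization of a single graph over the first variable.

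The maps defining this graph are measurable when the marginal is atomic. In general they cannot be chosen measurable, even for the Coulomb cost. We construct a bounded, compactly supported density on $\R^3$ for which the three-particle Coulomb problem has a unique symmetric minimizer, and this minimizer is not concentrated on the symmetrized graph of any measurable maps. Thus flexible site weights, which repair the Monge ansatz on finite state spaces, do not repair it in the continuum.

\section{Introduction} \label{sec:Intro}
Let $X$ be a Polish space, $\lambda_*$ a Borel probability measure on $X$, and $N\ge 2$. We consider the problem
\be \label{kant}
 \mbox{Minimize } C[\gamma]=\int_{X^N} c_N\,d\gamma \ \mbox{ over } \gamma\in\calP_{sym}(X^N) \mbox{ subject to } \gamma\mapsto\lambda_*.
\ee
Here $\calP_{sym}(X^N)$ consists of the probability measures invariant under permutations of the coordinates, and $\gamma\mapsto\lambda_*$ says that all one-point marginals equal $\lambda_*$. The cost $c_N:X^N\to\R\cup\{+\infty\}$ is lower semicontinuous and bounded below, which is no restriction when $X$ is finite. We write $S$ for the operator which averages a measure over all permutations of the coordinates. If $c_N$ is symmetric then $C[S\gamma]=C[\gamma]$, so minimizers of \eqref{kant} are also optimal among non-symmetric plans.

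The motivating example is the Coulomb cost on $X=\R^3$,
\be \label{coul}
 c_N(x_1,...,x_N)=\sum_{1\le i<j\le N}\frac{1}{|x_i-x_j|},
\ee
which describes the strong-interaction limit of density functional theory \cite{Se99, BDG12, CFK13}. Since $N$ is the number of electrons, one wants to describe a minimizer by a few functions on $X$ instead of a measure on $X^N$. The Monge ansatz does so with $N-1$ maps preserving $\lambda_*$. For $N\ge3$ it can fail. Friesecke \cite{Fr19} gave an example on three sites, and a recent preprint \cite{OA26} gives an example for the cost \eqref{coul} with $N=3$ and a smooth density.

For $X=\{a_1,...,a_\ell\}$, Friesecke and V\"ogler \cite[Theorem 5.1]{FV18} found an ansatz which never fails: there is always a minimizer of the form
\be \label{SAE}
 \gamma=\sum_{\nu=1}^\ell \alpha_\nu\, S\,\delta_{T_1(a_\nu)}\otimes\cdots\otimes\delta_{T_N(a_\nu)},
\ee
with maps $T_1,...,T_N:X\to X$ and weights $\alpha_\nu\ge0$. These SAE or quasi-Monge states involve $\ell\cdot(N+1)$ unknowns. They were studied further in \cite{Vo19}, and they underlie the algorithm of \cite{FSV22}.

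We ask how far \eqref{SAE} can be reduced, and what remains of it when $X$ is infinite. The two questions are related. If $\lambda_*$ has no atoms, then {\it every} probability measure on $X^N$ equals $(T_1,...,T_N)_\sharp\lambda_*$ for some Borel maps, so the literal extension of \eqref{SAE} says nothing. It acquires content once $T_1$ is required to be the identity.

\begin{definition} \label{D:graph}
The \emph{symmetrized graph} of maps $T_2,...,T_N:D\to X$, $D\subseteq X$, is the set of all permutations of the points $(x,T_2(x),...,T_N(x))$, $x\in D$. A \emph{graph state} is a measure $S\,(id,T_2,...,T_N)_\sharp\alpha$, where $T_2,...,T_N:X\to X$ are Borel maps and $\alpha$ is a probability measure on $X$.
\end{definition}

Symmetrized Monge states are graph states with $\alpha=\lambda_*$. Our results are as follows.
\begin{enumerate}
\item On every Polish space, \eqref{kant} has a minimizer concentrated on a Borel set which is a single symmetrized graph. If $\lambda_*$ is atomic, this minimizer is a graph state (Theorem \ref{T:polish}).
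\item On $\ell$ states one can take $T_1=id$ in \eqref{SAE} and compute the weights from the maps. This leaves $\ell\cdot(N-1)$ unknowns with values in $X$ (Theorem \ref{T:finite}). For fixed $N\ge3$ and $\ell\to\infty$ the factor $N-1$ cannot be lowered, even for pairwise costs and the uniform marginal. For all $N$ and $\ell$ we determine the size of the smallest sufficient ansatz up to a factor exponential in $\ell$ alone (Theorem \ref{T:optimal}).
\item The maps in 1.\ cannot in general be chosen measurable. For the cost \eqref{coul} with $N=3$ and a suitable bounded density on $\R^3$, the minimizer is unique and is not a graph state (Theorem \ref{T:coulomb}).
\end{enumerate}

The first two results come from combining linear independence with Hall's marriage theorem. For two marginals, the description of extremal plans by acyclic sets and by possibly non-measurable graphs is due to Bene\v{s} and \v{S}t\v{e}p\'an \cite{BS87} and Hestir and Williams \cite{HW95}; see also \cite{AKM11}. Under hypotheses on the cost, minimizers on several graphs were studied in \cite{MP17}, and the dimension of optimal plans in \cite{BF26}.

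The third result takes up most of the paper. It goes beyond the non-existence of Monge minimizers in \cite{OA26} by excluding every choice of $\alpha$, at the price of a density which is not smooth. Extremal doubly stochastic measures which do not live on measurable graphs were constructed by Losert \cite{Lo82} and Kun \cite{Ku21}. We borrow from Kun the idea of eliminating circulations one test function at a time, by creating a potential for each. In those constructions one is free to design the support, whereas here it has to be the contact set of a prescribed cost. We obtain it from radial potentials, whose contact sets are known to be large \cite{Pa13}, and from an exact formula for three charges in harmonic traps.

We do not know whether the Coulomb problem always has a graph state minimizer when the density is smooth, or when $N\ge4$ and the marginal is absolutely continuous.

\section{Extremal plans lie on one graph} \label{sec:polish}
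Let $Q$ be the space of {\it configurations}, that is, unordered $N$-tuples of points of $X$. It is a standard Borel space, since a Borel linear order on $X$ identifies it with $\{x_1\le\dots\le x_N\}$. A configuration $\xi$ has the occupation measure $n_\xi=\sum_{i}\delta_{x_i}$. Symmetric plans $\gamma\mapsto\lambda_*$ correspond affinely and bijectively to probability measures $\pi$ on $Q$ with
\be \label{marg}
 \int_Q n_\xi\,d\pi(\xi)=N\lambda_*.
\ee

\begin{theorem}[One graph suffices] \label{T:polish}
Problem \eqref{kant} has a minimizer which is an extreme point of the set of symmetric plans with marginal $\lambda_*$. Every such extreme point $\gamma$ has the following properties. \\[1mm]
a) $\gamma$ is concentrated on a Borel set which is the symmetrized graph of some maps $T_2,...,T_N$. \\[1mm]
b) If $\lambda_*$ is purely atomic, then $\gamma$ is a graph state.
\end{theorem}

We use two known results. The first is a consequence of Kellerer's duality theorem, proved in \cite[Proposition 2.1]{BGMS09}: for a Borel set $B\subseteq Q^k$, either there is a $\pi$-null set containing at least one coordinate of every point of $B$, or $B$ has positive mass for a probability measure on $Q^k$ with all marginals equal to $\pi$. The second is Hall's theorem in the form of \cite{Ha48}: an arbitrary family of finite sets, any $k$ of which together contain at least $k$ points, has a system of distinct representatives.

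\begin{lemma}[Linear independence] \label{L:indep}
If $\pi$ is extremal subject to \eqref{marg}, then it is concentrated on a Borel set $K\subseteq Q$ such that the measures $n_\xi$, $\xi\in K$, are linearly independent.
\end{lemma}
{\bf Proof.} For $k\ge2$ and $m\in(\Z\setminus\{0\})^k$, let $B_m$ be the Borel set of $k$-tuples of distinct configurations with $\sum_i m_in_{\xi_i}=0$. Suppose that $\mu(B_m)>0$ for some $\mu$ with marginals $\pi$. A countable algebra of Borel sets separates the points of $Q$, so there is a Borel set $O$ such that
$$
 B'=B_m\cap\{\xi_1\in O,\ \xi_2,...,\xi_k\notin O\}
$$
has positive $\mu$-measure. Let $\mu_i$ be the marginals of $\mu|_{B'}$, and let $h=\sum_i m_i\mu_i$. Then $|h|\le\sum_i|m_i|\,\pi$ and $\int n_\xi\,dh=0$, while $h(O)=m_1\mu(B')\ne0$. For small $\eps>0$ the measures $\pi\pm\eps h$ contradict extremality.

So the first alternative holds for every $B_m$. Let $K$ be the complement of the union of the resulting null sets. The $n_\xi$, $\xi\in K$, satisfy no integer relation. Being integer valued, they satisfy no real relation either.
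\\[2mm]
{\bf Proof of Theorem \ref{T:polish}.} The admissible plans form a narrowly compact convex set on which $C$ is affine and lower semicontinuous. The minimizers therefore form a nonempty compact face, which contains an extreme point by the Krein--Milman theorem.

Given an extreme point, take $K$ from Lemma \ref{L:indep}. By linear independence, any $k$ configurations in $K$ occupy at least $k$ points. Hall's theorem gives an injection $s:K\to X$ such that $s(\xi)$ is one of the points of $\xi$. For $x=s(\xi)$, let $T_2(x),...,T_N(x)$ be the other $N-1$ points of $\xi$, with multiplicity. The symmetrized graph of these maps is the preimage of $K$ in $X^N$, which proves a). If $\lambda_*$ is atomic we may take $K$ countable. Extending the $T_k$ by the identity and putting $\alpha=s_\sharp\pi$ gives b).

\section{The number of unknowns on finite state spaces} \label{sec:finite}
In this section $X=\{a_1,...,a_\ell\}$ with $\ell\ge2$, and measures on $X$ are vectors in $\R^\ell$. Given $T=(T_2,...,T_N)$, put $T_1=id$ and define the $\ell\times\ell$ matrix
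$$
 A(T)_{i\nu}=\tfrac1N\,\sharp\{k\in\{1,...,N\}:T_k(a_\nu)=a_i\}.
$$
Call $T$ {\it admissible} if $A(T)$ is invertible and $\alpha(T):=A(T)^{-1}\lambda_*\ge0$. In this case \eqref{SAE} with $\alpha=\alpha(T)$ defines a plan $\gamma_T\mapsto\lambda_*$.

\begin{theorem}[Reduction to $\ell\cdot(N-1)$ unknowns] \label{T:finite} \mbox{} \\[1mm]
a) For every cost and every marginal, \eqref{kant} has a minimizer $\gamma_T$ with $T$ admissible. \\[1mm]
b) If $c_N=\sum_{j<k}c(x_j,x_k)$ with $c$ symmetric, the optimal cost is
$$
 \min_{T\ \mathrm{admissible}}\ \sum_{\nu=1}^\ell\alpha_\nu(T)\sum_{1\le j<k\le N}c\bigl(T_j(a_\nu),T_k(a_\nu)\bigr)
 \qquad (0\cdot\infty:=0).
$$
\end{theorem}
{\bf Proof.} Take an extremal minimizer. The occupation vectors of its configurations are linearly independent. Complete them to a basis of $\R^\ell$ by vectors $N\delta_{a_i}$. Hall's theorem assigns to the $\ell$ basis configurations distinct sites, which exhaust $X$. Define $T$ as in the proof of Theorem \ref{T:polish}. The columns of $NA(T)$ are the basis vectors, and \eqref{marg} reads $A(T)\alpha=\lambda_*$. This proves a), and b) follows by evaluating $C[\gamma_T]$.
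\\[2mm]
To see that little more can be saved, we count the possible discrete data of an ansatz, allowing the weights to be chosen freely. Call a family of subsets of $Q$, each with at most $\ell$ elements, {\it sufficient} if for every cost and marginal some minimizer is supported in a member of the family. Let $s(N,\ell)$ be the least cardinality of a sufficient family, and let $M=\sharp Q=\binom{N+\ell-1}{N}$.

\begin{theorem}[Optimality] \label{T:optimal} \mbox{} \\[1mm]
a) For all $N,\ell\ge2$,
$$
 \Bigl(\frac{M-1}{\ell}\Bigr)^{\ell}\le s(N,\ell)\le\Bigl(\frac{\rme M}{\ell}\Bigr)^{\ell}.
$$
In particular $s(N,\ell)=\ell^{(N-1)\ell}\,\rme^{O(\ell)}$ for fixed $N$. \\[1mm]
b) Fix $N\ge3$ and let $\lambda_*$ be uniform. At least $\ell^{(N-1)\ell}\,\rme^{-O(\ell)}$ different plans occur as the unique minimizer for a pairwise cost with $c$ taking values in $\{0,1\}$.
\end{theorem}
As $k$ unknowns in $X$ take only $\ell^k$ values, both parts force $k\ge(N-1-o(1))\,\ell$.
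\\[2mm]
{\bf Proof.} a) The bases of $\R^\ell$ consisting of occupation vectors form a sufficient family, of cardinality at most $\binom M\ell\le(\rme M/\ell)^\ell$. Conversely, given such a basis, let the cost be $0$ on its configurations and $1$ elsewhere, and let $N\lambda_*$ be the average of its vectors. The unique minimizer uses all $\ell$ configurations. So every basis belongs to every sufficient family.

It remains to count bases. At least $M-1$ occupation vectors are non-constant, and the orbit of each of them under permutations of the sites spans $\R^\ell$. A subspace of dimension $r$ contains at most a fraction $r/\ell$ of such an orbit. Indeed, choose a basis in the orbit and apply a uniformly random permutation; each vector becomes uniform on the orbit, and at most $r$ of them lie in the subspace. Choosing vectors one at a time, we obtain at least $\prod_{r=0}^{\ell-1}(1-r/\ell)(M-1)=\ell!\,((M-1)/\ell)^\ell$ ordered bases.

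b) Give each row and each column of an $\ell\times\ell$ matrix $N$ slots, match row slots to column slots by a uniformly random bijection, and let each entry count the matched pairs. As $\ell\to\infty$, this matrix is invertible with probability tending to $1$ \cite{Hu21}. The associated bipartite multigraph has no cycle of length at most $6$ with probability bounded away from $0$, by the Poisson limit law for short cycles (see \cite{Wo99}).

Suppose both events occur, and view the columns as $N$-element subsets of $X$. Put $c(x,y)=0$ if $x\ne y$ lie in a common column, and $c(x,y)=1$ otherwise. As there are no short cycles, the configurations of cost zero are exactly the columns. By invertibility, the only plan of cost zero with uniform marginal gives each of them weight $1/\ell$. Each matrix arises from $(N!)^{2\ell}$ bijections, and each plan from $\ell!$ matrices. The number of plans is thus at least a positive constant times $(N\ell)!/((N!)^{2\ell}\ell!)$, and Stirling's formula completes the proof.

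\section{Three charges in harmonic traps} \label{sec:traps}
From now on $X=\R^3$, $N=3$, and $c_3$ is the Coulomb cost. The plan of the counterexample is to use $23$ thin spherical shells, joined by $12$ one-parameter families of triples of radii. Each family will carry two mirror-image families of triangles. This gives $24$ families of configurations on $23$ families of points, which are too many for a measurable system of distinct representatives. The present section constructs the shells, and Section \ref{sec:circ} supplies the tool which makes the plan unique.

For $z\in(0,\infty)^3$ put $Z=z_1+z_2+z_3$ and
$$
 E(z)=\frac32\sum_{i<j}\Bigl(\frac{z_iz_j}{Z}\Bigr)^{1/3}.
$$
Subscripts on $E$ denote partial derivatives. With $\one=(1,1,1)$ and $\kappa=3^{-1/3}/6$,
\be \label{taylor}
 E_i(\one)=3\kappa,\qquad E_{ii}(\one)=-4\kappa,\qquad E_{ij}(\one)=\kappa\quad(i\ne j).
\ee

\begin{lemma}[Ground state energy] \label{L:trap}
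For $z$ near $\one$ and all $x_1,x_2,x_3\in\R^3$,
$$
 c_3(x_1,x_2,x_3)+\tfrac12\sum_i z_i|x_i|^2\ge E(z).
$$
Equality holds if and only if $\sum_i z_ix_i=0$ and $|x_i|^2=2E_i(z)$ for $i=1,2,3$.
\end{lemma}
{\bf Proof.} Combine Lagrange's identity
$$
 \sum_i z_i|x_i|^2=\frac1Z\Bigl|\sum_i z_ix_i\Bigr|^2+\sum_{i<j}\frac{z_iz_j}{Z}|x_i-x_j|^2
$$
with the inequality $1/d+kd^2/2\ge\frac32k^{1/3}$. Equality means that $\sum z_ix_i=0$ and $|x_i-x_j|^3=Z/(z_iz_j)$, and such triangles exist for $z$ near $\one$. For a fixed such triangle, the difference of the two sides is minimal at $z$, whence $|x_i|^2=2E_i(z)$. Conversely, these norms and the relation $\sum z_ix_i=0$ determine the Gram matrix of the $x_i$, and so they imply equality.
\\[2mm]
Two triples can therefore share their $i$-th shell if they have the same values of $z_i$ and $E_i$. The flows of
$$
 U=\partial_1-\frac{E_{12}}{E_{23}}\,\partial_3,\qquad V=\partial_2-\frac{E_{12}}{E_{13}}\,\partial_3
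$$
preserve $(z_2,E_2)$ and $(z_1,E_1)$, respectively. These fields span the kernel of
$$
 \omega=\frac{dz_1}{E_{23}}+\frac{dz_2}{E_{13}}+\frac{dz_3}{E_{12}}.
$$

\begin{lemma}[Non-integrability] \label{L:bracket}
$[U,V]$ is a nonzero multiple of $\partial_3$ on a dense open subset of a neighborhood of $\one$.
\end{lemma}
{\bf Proof.} The bracket is a multiple of $\partial_3$, and vanishes exactly where $\omega\wedge d\omega$ does. Put $y_i=z_i^{1/3}$ and $P=y_1y_2+y_1y_3+y_2y_3$. Differentiation gives
$$
 E_{12}=\frac{R_3}{6Z^{7/3}y_1^2y_2^2},\qquad R_3=Zy_3(y_3^2-y_1^2-y_2^2)+4Py_1^2y_2^2,
$$
and the analogous formulae with $R_1,R_2$. So $\omega$ is a nonzero multiple of $\sum_i dy_i/R_i$, and $\omega\wedge d\omega$ vanishes exactly where the rational function
\be \label{curv}
 \sum_{\mathrm{cyclic}}\Bigl(\frac{R_3\,\partial_3R_2}{R_2}-\frac{R_2\,\partial_2R_3}{R_3}\Bigr)
\ee
does; here the derivatives are taken in $y$. At $y=(2,1,0)$ we have $(R_1,R_2,R_3)=(54,-27,32)$ and
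$$
 \partial_3R_1=\partial_3R_2=0,\quad \partial_2R_1=-18,\quad \partial_1R_2=-72,\quad \partial_1R_3=48,\quad \partial_2R_3=96.
$$
There \eqref{curv} equals $81+81-135=27$. Hence it does not vanish on any open set.
\\[2mm]
We now fix the combinatorial pattern. Consider two hexagons in the $(p,q)$-plane, numbered $k=1,2$, with {\it corners}
$$
 e^k_1,...,e^k_6=(0,q_1),\ (p_1,q_1),\ (p_1,q_2),\ (p_2,q_2),\ (p_2,q_3),\ (0,q_3),
$$
where $(p_1,p_2;q_1,q_2,q_3)$ is $(1,2;10,0,5)$ for $k=1$ and $(3,4;35,15,30)$ for $k=2$. Both have signed area $q_1p_1+q_2(p_2-p_1)-q_3p_2=0$. We introduce $23$ {\it nodes}: one of type 1 for each of the five values of $p$, one of type 2 for each of the six values of $q$, and one of type 3 for each of the twelve corners. A corner $e=(p,q)$ is incident with the nodes $p$, $q$ and $e$. The thirty sums $p+q$ are distinct.

The type 1 node $p=0$ is called the {\it hub}. Given diffeomorphisms $\chi_1,\chi_2$ of an interval $I$, a corner $e$, a node $b$ incident with $e$, and $t\in I$, we write
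$$
 t_{e,b}=\begin{cases}\chi_k(t)&\mbox{if $e=e^k_6$ and $b$ is the hub,}\\ t&\mbox{otherwise.}\end{cases}
$$

\begin{proposition}[A flexible system of shells] \label{P:shells}
There exist $\beta\in(0,10^{-2})$ and smooth maps $z^e:I\times I\to\R^3$, $I=[0,\beta]$, one for each corner and with values as close to $\one$ as we wish, with the following property. Let $\chi_1,\chi_2$ be any $C^1$ diffeomorphisms of $I$ with $|\chi_k'-1|\le\beta$, and put $\zeta^e(t)=z^e(t,\chi_k(t))$ for $e$ in the $k$-th hexagon. Then each node $b$ carries $C^1$ functions $z_b$, $r_b>0$ and $\varphi_b$ on $I$ such that: \\[1mm]
(i) If $b$ is the node of type $i$ at $e$, then $z_b(t_{e,b})=\zeta^e_i(t)$ and $r_b(t_{e,b})^2=2E_i(\zeta^e(t))$. \\[1mm]
(ii) The derivatives $r_b'$ do not vanish, and the intervals $r_b(I)$ are disjoint. \\[1mm]
(iii) For all nodes $b_1,b_2,b_3$ and all $t_1,t_2,t_3\in I$,
\be \label{dual}
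 E\bigl(z_{b_1}(t_1),z_{b_2}(t_2),z_{b_3}(t_3)\bigr)+\sum_i\varphi_{b_i}(t_i)\ge0.
\ee
Equality holds if and only if the $b_i$ are the three nodes at some corner $e$ and $t_i=t_{e,b_i}$ for some $t\in I$.
\end{proposition}
{\bf Proof.} We choose three small parameters in the order $\eps$, $\delta$, $\beta$, each much smaller than the preceding ones.
\\[2mm]
{\bf Step 1: the base point.} By Lemma \ref{L:bracket} we can pick $z^*=\one+\eps(1,2,-3)+O(\eps^2)$ with $[U,V](z^*)\ne0$. A star will denote evaluation at $z^*$. By \eqref{taylor}, $E_i^*=3\kappa-5\kappa(z_i^*-1)+O(\eps^2)$, so the three numbers $E_i^*$ are distinct. Also, the function $\psi(s)=-\frac13E(\one)-3\kappa(s-1)+\frac52\kappa(s-1)^2$ satisfies
$$
 E(z)+\sum_i\psi(z_i)=\tfrac\kappa2(Z-3)^2+O(|z-\one|^3).
$$
Thus we can choose $\varphi_i^*=\psi(z_i^*)+O(\eps^3)$ with $E(z^*)+\sum_i\varphi_i^*=0$. No triple from $\{1,2,-3\}$ with a repeated entry sums to zero. So for small $\eps$, which we now fix,
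\be \label{types}
 E(z_i^*,z_j^*,z_k^*)+\varphi_i^*+\varphi_j^*+\varphi_k^*>0\quad\mbox{unless $i,j,k$ are distinct.}
\ee
{\bf Step 2: closing the hexagons.} Let $v=(1,1,-3)$. A path in the $(z_1,z_2)$-plane made of segments parallel to the axes has, from a given starting point, a unique lift which follows the flows of $U$ and $V$. Place the closed polygon $(0,0),e^k_1,...,e^k_6,(0,0)$ in this plane by
$$
 (z_1,z_2)=(z_1^*+t+\delta E^*_{23}\,p,\ z_2^*+t+\delta E_{13}^*\,q),
$$
replace $q_3$ by a variable $\tilde q$, and lift the polygon starting from $z^*+tv$. By the usual commutator formula, the lift changes $z_3$ by $\delta^2\Phi(\delta,t,\tilde q)$. Here $\Phi$ is smooth, and $\Phi(0,t,\tilde q)$ is a nonzero constant times the signed area times the coefficient of $[U,V](z^*+tv)$. The area has a simple zero at $\tilde q=q_3$. The implicit function theorem gives $\tilde q=q_3+O(\delta)$, smooth in $(\delta,t)$, for which the lift closes and $\partial_{\tilde q}\Phi\ne0$.

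Now fix a small $\delta>0$. Change the $z_1$-coordinate of $e^k_6$ to $z_1^*+t'$, and the endpoint of the polygon to $(z_1^*+t',z_2^*+t')$. A second use of the implicit function theorem gives $\tilde q(t,t')$, smooth near $(0,0)$, for which the lift ends at $z^*+t'v$. Let $z^e(t,t')$ be the lifted corners. For $t'=t$ they have the form $z^*+tv+\delta\cdot(\mbox{smooth function of }\delta,t)$. Therefore
\be \label{speed}
 (\partial_t+\partial_{t'})z^e(0,0)=v+O(\delta).
\ee
Moreover, for $e=(p,q)$,
\be \label{corner}
 z^e(0,0)=z^*+\delta\bigl(E_{23}^*\,p,\ E_{13}^*\,q,\ -E_{12}^*(p+q)\bigr)+O(\delta^2).
\ee
Consecutive corners sharing a node of type $i$ have the same values of $(z_i,E_i)$. At $e_1^k$ and $e_6^k$, the values of $(z_1,E_1)$ are those at $z^*+tv$ and $z^*+t'v$, respectively. Hence (i) defines $z_b$ and $r_b$ consistently. By \eqref{speed} and \eqref{taylor}, for a node of type $i$ we have
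\be \label{deriv}
 z_b'=v_i+o(1),\qquad (r_b^2/2)'=-\kappa(1+5v_i)+o(1),
\ee
where the errors can be made as small as we like by the choice of $\eps,\delta,\beta$, uniformly in $\chi_1,\chi_2$. In particular $z_b'$ and $r_b'$ do not vanish. Since $\chi_k(0)=0$, the values at $t=0$ do not depend on $\chi_1,\chi_2$.
\\[2mm]
{\bf Step 3: the potentials.} The Hessian of $E$ at $z^*$ can be written as
$$
 D^2E(z^*)=\mathrm{diag}(m_1,m_2,m_3)+K\,\omega^*\otimes\omega^*,\qquad K=E_{12}^*E_{13}^*E_{23}^*>0,
$$
with $m_i$ close to $-5\kappa$. By \eqref{corner}, $\omega^*(z^e(0,0)-z^*)=O(\delta^2)$. So for nodes of type $i$,
$$
 r_b(0)^2/2=E_i^*+m_i(z_b(0)-z_i^*)+O(\delta^2).
$$
By \eqref{corner} and the distinctness of the $E_i^*$, these $23$ numbers are distinct. This gives (ii) for small $\beta$.

Put $\Psi_i(s)=\varphi_i^*-E_i^*(s-z_i^*)-\frac12m_i(s-z_i^*)^2$, so that
\be \label{square}
 E(z)+\sum_i\Psi_i(z_i)=\tfrac K2\,\omega^*(z-z^*)^2+O(|z-z^*|^3).
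\ee
Define $\varphi_b$ by $\varphi_b'=-\frac12r_b^2z_b'$ and the following initial values. For types $i=1,2$ let $\varphi_b(0)=\Psi_i(z_b(0))$. For type 3, choose $\varphi_b(0)$ so that equality holds in \eqref{dual} for the three nodes at the corresponding corner and $t_1=t_2=t_3=0$. By \eqref{square}, $\varphi_b(0)=\Psi_3(z_b(0))+O(\delta^3)$.

For nodes $p$, $q$ and $(p',q')$ of types 1, 2 and 3, the left side of \eqref{dual} at $t_1=t_2=t_3=0$ is then
$$
 \tfrac K2\,\delta^2(p+q-p'-q')^2+O(\delta^3),
$$
which is positive unless $(p,q)=(p',q')$. For nodes with a repeated type it is positive by \eqref{types}. For small $\beta$ these strict inequalities persist on $I^3$.

Finally, let $b_1,b_2,b_3$ be the nodes of types 1, 2, 3 at a corner $e$. Regard the left side of \eqref{dual} as a function $F(z)$ on the box $\prod_i z_{b_i}(I)$. Since $d\varphi_b/dz_b=-r_b^2/2$, this function is $C^2$, and by (i) its gradient vanishes along $\zeta^e$. Hence $F=0$ along $\zeta^e$. By \eqref{taylor} and \eqref{deriv}, the Hessian of $F$ in $(z_1,z_2)$ is
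$$
 \kappa\begin{pmatrix}2&1\\1&2\end{pmatrix}+o(1).
$$
So $F$ is strictly convex on each slice $z_3=\mathrm{const}$, and each slice meets the curve $\zeta^e$. Thus $F>0$ off this curve, which proves (iii).

\section{Maps without weighted circulations} \label{sec:circ}
Proposition \ref{P:shells} leaves $\chi_1,\chi_2$ free. We use this freedom to make countably many linear systems uniquely solvable. The lemma below is a weighted version, for $C^1$ maps near the identity, of the construction in \cite{Ku21}.

Let $I,J$ be compact intervals. Call a Borel function $\rho:I\times I\times J\to\R$ a {\it weight} if, for every $(t,t')$ and almost every $\tau$, it is nonzero and continuous at $(t,t',\tau)$. We write $|\cdot|$ for Lebesgue measure.

\begin{lemma}[Elimination of circulations] \label{L:circ}
Let $(\rho_1^n,\rho_2^n)$ be countably many pairs of weights, and let $0<\eps<1$. There exist $C^1$ diffeomorphisms $\chi_1,\chi_2$ of $I$ with $|\chi_k'-1|\le\eps$, and a Borel set $W\subseteq I\times J$ with $|W|\ge(1-\eps)|I\times J|$, with the following property. Put
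$$
 D_k^nf(t,\tau)=f(t,\tau)-\rho^n_k(t,\chi_k(t),\tau)\,f(\chi_k(t),\tau).
$$
If $H_1,H_2\in L^1(W)$ and, for some $n$,
\be \label{circ}
 \sum_{k=1}^2\int_W H_k\,D_k^nf\,dt\,d\tau=0
\ee
for all bounded Borel functions $f$ for which the integrals exist, then $H_1=H_2=0$.
\end{lemma}
{\bf Proof.} We may assume $I=J=[0,1]$. Functions are complex valued. A {\it stage} $(\chi,F)$ consists of a pair $\chi=(\chi_1,\chi_2)$ of increasing $C^1$ diffeomorphisms of $I$ and a finite union $F\subseteq I$ of closed intervals, on each of which $\chi_1-id$ and $\chi_2-id$ are rational constants. A {\it refinement} is a stage $(\tilde\chi,\tilde F)$ with $\tilde F\subseteq F$. Its {\it size} is $\|\tilde\chi-\chi\|_{C^1}+|F\setminus\tilde F|$. We repeatedly use the following fact:
\begin{itemize}
\item[$(*)$] For a Borel function $f$ and a weight $\rho$, the functions $f(\chi_k(t),\tau)$ and $\rho(t,\chi_k(t),\tau)$ depend continuously on $\chi_k$, from the $C^1$ topology to convergence in measure.
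\end{itemize}
For $f$ this follows from Lusin's theorem, and for $\rho$ from the definition.
\\[2mm]
{\bf Step 1: additive equations.} {\it Let a stage, positive integers $L$ and $M$, a number $\eta>0$, and Borel functions $w_1,w_2$ with $|w_k|\le M$ be given. There exist a refinement of arbitrarily small size and a Borel function $g$ with $|g|\le2LM$ such that}
\be \label{add}
 |g(\tilde\chi_k(t),\tau)-g(t,\tau)-w_k(t,\tau)|<\eta\qquad(k=1,2)
\ee
{\it on $F\times J$, outside a set of measure at most $5/L$.} It matters that the bound on $g$ is independent of $\eta$.

First let $w_1,w_2$ be step functions of $t$ alone, with rational values. Obtain $\tilde F$ from $F$ by removing small neighborhoods of $0$, $1$ and the jumps, and choose real $B_k\in C_c^1(0,1)$ equal to $w_k$ on $\tilde F$. Let $m$ be a large integer such that $m(\chi_k-id)$ is integer valued on $F$, and put
$$
 \tilde\chi_k=\chi_k+\frac{B_k}{mLM},\qquad g(t)=LM\,\{mt\},
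$$
where $\{\cdot\}$ is the fractional part. This is a refinement of arbitrarily small size. On $\tilde F$ we have $g(\tilde\chi_k(t))=LM\{mt+w_k(t)/(LM)\}$. This equals $g(t)+w_k(t)$ unless $mt$ is within $1/L$ of an integer, which happens on a set of measure at most $2/L$.

In general, approximate $w_k$ in measure by step functions with rational real and imaginary parts, which on each of finitely many strips $I\times J'$ depend only on $t$. Apply the preceding construction successively to the real and the imaginary part on each strip, and assemble the resulting functions into $g$. By $(*)$, the later refinements can be taken so small that they disturb each earlier identity by an arbitrarily small amount outside an arbitrarily small set. The exceptional sets have total measure at most $4/L$ plus an arbitrarily small error.
\\[2mm]
{\bf Step 2: weighted equations.} {\it Let a stage, an index $n$, bounded Borel functions $w_1,w_2$, and $\eps'>0$ be given. There exist a refinement of arbitrarily small size and a bounded Borel function $f$ such that, for the refined maps, $|D^n_kf-w_k|\le\eps'$ $(k=1,2)$ on $F\times J$, outside a set of measure less than $\eps'$.}

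Choose $M$ such that the principal logarithms $\log\rho_k^n(t,\chi_k(t),\tau)$ are bounded by $M$ outside a set of measure $\eps'/4$, and replace them by $0$ on that set. Choose $L>20/\eps'$ and an integer $M'\ge\rme^{2LM}\max_k\sup|w_k|$. Only then choose a small $\eta>0$. Apply Step 1 to the logarithms, obtaining $g$ with $|g|\le2LM$. Apply it again to the functions $-\rme^{g}w_k$, obtaining $u$ with $|u|\le2LM'$. Write $t'=\tilde\chi_k(t)$ for the resulting maps, and suppress $\tau$. If both refinements are small enough, then by $(*)$ and \eqref{add},
$$
 \rho_k^n(t,t')\,\rme^{g(t)-g(t')}=1+O(\eta),\qquad u(t)-u(t')=\rme^{g(t)}w_k(t)+O(\eta)
$$
on $F\times J$, outside a set of measure less than $\eps'$. There $f=\rme^{-g}u$ satisfies
$$
 D_k^nf(t)=\rme^{-g(t)}\bigl(u(t)-(1+O(\eta))\,u(t')\bigr)=w_k(t)+O(\eta),
$$
with a constant depending only on $L,M,M'$. For small $\eta$ this proves the claim.
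\\[2mm]
{\bf Step 3: iteration.} List all triples $(n,w_1,w_2)$, where $w_1,w_2$ are polynomials with rational coefficients, so that each occurs infinitely often. Start from $\chi_1=\chi_2=id$ and $F=I$. Apply Step 2 to the $j$-th triple with $\eps'=\eps_j:=2^{-j-2}\eps$, $j\ge1$, obtaining a stage $(\chi^j,F^j)$ and a function $f_j$. Take the sizes to decrease so fast that $\chi^j$ converges in $C^1$ to a pair $\chi$ with $|\chi_k'-1|\le\eps$, and $|\bigcap_jF^j|\ge1-\eps/2$. By $(*)$ we can also ensure that, for the limit maps and the $j$-th triple,
\be \label{approx}
 |D_k^nf_j-w_k|\le2\eps_j\qquad(k=1,2)
\ee
on $F^j\times J$, outside a set of measure at most $2\eps_j$. Let $W$ be $(\bigcap_jF^j)\times J$ with all these exceptional sets removed. Then $|W|\ge1-\eps$.

If \eqref{circ} holds for some $n$, then \eqref{approx} gives
$$
 \Bigl|\sum_k\int_WH_kw_k\Bigr|\le2\eps_j\sum_k\|H_k\|_{L^1}
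$$
for every pair of rational polynomials and infinitely many $j$. So $H_1$ and $H_2$ annihilate all polynomials, and hence vanish.

\section{A Coulomb minimizer which is not a graph state} \label{sec:coulomb}

\begin{theorem}[Failure of the measurable ansatz] \label{T:coulomb}
There is a probability measure $\lambda_*$ on $\R^3$, with bounded and compactly supported density, such that the following holds for $N=3$ and the Coulomb cost. \\[1mm]
a) Problem \eqref{kant} has a unique minimizer $\gamma$. \\[1mm]
b) $\gamma(G)\le0.99$ for the symmetrized graph $G$ of any Borel maps $T_2,T_3:\R^3\to\R^3$. In particular, $\gamma$ is not a graph state.
\end{theorem}
By Theorem \ref{T:polish}, $\gamma$ is nevertheless concentrated on one symmetrized graph, whose maps cannot be Borel. The construction also shows that it is concentrated on the union of two symmetrized graphs of Borel maps.
\\[2mm]
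{\bf Proof. Step 1: triangles.} Let $J=[0,\frac14]$ and $\T=\R/2\pi\Z$. Given $z$ near $\one$ and $\tau\in J$, consider the triples $(x_1,x_2,x_3)$ which give equality in Lemma \ref{L:trap} and whose vertical coordinates are $\tau/z_1$, $\tau/z_2$ and $-2\tau/z_3$. The horizontal parts of the vectors $z_ix_i$ must sum to zero and have squared lengths
$$
 2z_1^2E_1-\tau^2,\qquad 2z_2^2E_2-\tau^2,\qquad 2z_3^2E_3-4\tau^2.
$$
At $z=\one$ we have $2E_i=3^{-1/3}>4\tau^2$, and the three lengths are the sides of a nondegenerate isosceles triangle. Hence for $z$ near $\one$ the triples in question are parametrized by the azimuth $\theta\in\T$ of $x_3$ and a sign $\sigma=\pm1$. For $i=1,2$ the azimuth of $x_i$ is $\theta+\sigma\vartheta_i(z,\tau)$, with real analytic functions $\vartheta_1\in(0,\pi)$ and $\vartheta_2\in(-\pi,0)$. Since
$$
 \cos\vartheta_i(\one,\tau)=-\frac12\Bigl(\frac{3^{-1/3}-4\tau^2}{3^{-1/3}-\tau^2}\Bigr)^{1/2},
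$$
the function $\vartheta_i(z,\cdot)$ is non-constant for $z$ near $\one$. So for each integer $n\neq0$, $\sin(n\vartheta_i(z,\cdot))$ has finitely many zeros in $J$.

Take $\beta$, $I$ and $z^e$ from Proposition \ref{P:shells}. For $n\ne0$ and $k=1,2$, put
$$
 s_i^j=\sin\bigl(n\vartheta_i(z^{e^k_j}(t,t'),\tau)\bigr),\qquad
 \rho_k^n(t,t',\tau)=\frac{s_1^6}{s_1^1}\prod_{j=1}^5\frac{s^j_{i_j}}{s^{j+1}_{i_j}},
$$
where $(i_1,...,i_5)=(2,1,2,1,2)$ lists the types of the nodes shared by $e^k_j$ and $e^k_{j+1}$. Set $\rho_k^n=1$ where one of the sines vanishes. These functions are weights. Lemma \ref{L:circ} with $\eps=\beta$ provides $\chi_1,\chi_2$ and $W$, and Proposition \ref{P:shells} then provides $z_b$, $r_b$ and $\varphi_b$.
\\[2mm]
{\bf Step 2: the plan.} Let $Y_b=\{x:|x|\in r_b(I)\}$; these $23$ shells are disjoint. For $x\in Y_b$ with $|x|=r_b(t)$ and vertical coordinate $x^{(3)}$, define
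$$
 u(x)=-\tfrac12z_b(t)|x|^2-\varphi_b(t),\qquad
 \tau(x)=\begin{cases}z_b(t)\,x^{(3)}&\mbox{for types 1 and 2,}\\ -\frac12z_b(t)\,x^{(3)}&\mbox{for type 3.}\end{cases}
$$
On the band $Y_b'=\{x\in Y_b:\tau(x)\in J\}$, the numbers $t$, $\tau$ and the azimuth are $C^1$ coordinates ranging over $I\times J\times\T$. By Proposition \ref{P:shells} (ii), their Jacobian is bounded away from $0$ and $\infty$.

Let $\Omega$ be the set of all $(e,\sigma,t,\tau,\theta)$, where $e$ is a corner, $\sigma=\pm1$, and $(t,\tau,\theta)\in I\times J\times\T$. Step 1 with $z=\zeta^e(t)$ assigns a configuration to each point of $\Omega$, and this assignment is injective. The particle of type $i$ lies in the band of the node $b$ of type $i$ at $e$, and has coordinates
\be \label{incidence}
 \bigl(t_{e,b},\ \tau,\ \theta+\sigma\vartheta_i(\zeta^e(t),\tau)\bigr),\qquad\mbox{where }\vartheta_3:=0.
\ee
For fixed $e,\sigma,i$, the map \eqref{incidence} is a diffeomorphism of $I\times J\times\T$, with Jacobian $1$ or $\chi_k'(t)$.

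Fix an arc $\Theta\subset\T$ of length $0.99\cdot2\pi$, and let $\Omega_0\subset\Omega$ be given by $(t,\tau)\in W$, $\theta\in\Theta$. Let $\gamma$ be the symmetric plan corresponding to normalized Lebesgue measure on $\Omega_0$, and let $\lambda_*$ be its marginal. By the Jacobian bounds, $\lambda_*$ has a bounded density, supported in the bands. For each fixed $\sigma$ the particle of type 3 determines the configuration, so $\gamma$ lives on two symmetrized graphs of Borel maps.
\\[2mm]
{\bf Step 3: optimality.} By Lemma \ref{L:trap} and \eqref{dual},
\be \label{contact}
 c_3(x_1,x_2,x_3)\ge u(x_1)+u(x_2)+u(x_3)\quad\mbox{on }\Bigl(\bigcup_bY_b\Bigr)^3.
\ee
Equality holds exactly when, after reordering, $|x_i|^2=2E_i(\zeta^e(t))$ and $\sum_i\zeta_i^e(t)x_i=0$ for some $e$ and $t$. Since $u$ is bounded and equality holds $\gamma$-almost everywhere, $\gamma$ is a minimizer. Any other minimizer $\gamma'$ is also concentrated on the equality set.

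On that set, with the particles ordered by type, $\tau(x_1)+\tau(x_2)=2\tau(x_3)$. Put $w=\tau^2$ on shells of types 1 and 2, and $w=-2\tau^2$ on shells of type 3. Then
$$
 w(x_1)+w(x_2)+w(x_3)=\tfrac12\bigl(\tau(x_1)-\tau(x_2)\bigr)^2.
$$
The integral of the left side depends only on the marginal, and it vanishes for $\gamma$. Hence $\tau(x_1)=\tau(x_2)=\tau(x_3)$ for $\gamma'$-almost every configuration. This common value lies in $J$, because $\lambda_*$ is supported in the bands. Thus $\gamma'$ also comes from a measure on $\Omega$.
\\[2mm]
{\bf Step 4: uniqueness.} The marginal condition on the band of the type 3 node $e$ fixes the sum of the two parts $\sigma=\pm1$ of this measure. So its density is
$$
 |\Omega_0|^{-1}\bigl(1_{W\times\Theta}+\sigma h^e\bigr)
$$
for some functions $h^e(t,\tau,\theta)$ with $|h^e|\le1_{W\times\Theta}$. We must show that $h^e=0$.

Fix $n\ne0$ and put $\hat h^e(t,\tau)=\int_\T\rme^{\rmi n\theta}h^e\,d\theta$. Let $b$ be a node of type $i\in\{1,2\}$, and let $f$ be a bounded Borel function. Test the equality of the marginals of $\gamma$ and $\gamma'$ against the function $f(t,\tau)\rme^{\rmi n\theta}$ on $Y_b'$. Using \eqref{incidence} and summing over $\sigma$, we get
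\be \label{fourier}
 \sum_{e\ \mathrm{incident\ with}\ b}\ \int_W f(t_{e,b},\tau)\,\sin\bigl(n\vartheta_i(\zeta^e(t),\tau)\bigr)\,\hat h^e(t,\tau)\,dt\,d\tau=0.
\ee
Evaluate the sines $s_i^j$ of the $k$-th hexagon at $t'=\chi_k(t)$; they are nonzero almost everywhere. At the five nodes of this hexagon which have type 1 or 2 and are not the hub, \eqref{fourier} says
\be \label{chain}
 s_{i_j}^j\,\hat h^{e_j^k}+s_{i_j}^{j+1}\,\hat h^{e^k_{j+1}}=0\quad\mbox{almost everywhere}\qquad(j=1,...,5).
\ee
With $H_k=s_1^1\hat h^{e_1^k}$, it follows that $s_1^6\hat h^{e_6^k}=-\rho_k^nH_k$. Equation \eqref{fourier} at the hub is therefore exactly \eqref{circ}. Lemma \ref{L:circ} gives $H_1=H_2=0$, and \eqref{chain} then gives $\hat h^e=0$ for every corner.

This holds for all $n\ne0$, so $h^e$ is independent of $\theta$. Since $h^e$ vanishes for $\theta\notin\Theta$, it vanishes almost everywhere. This proves a).
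\\[2mm]
{\bf Step 5: counting.} Let $G$ be the symmetrized graph of Borel maps $T_2,T_3$, and let $\Omega_G\subseteq\Omega_0$ parametrize the configurations lying in $G$. In each of them select the particle $x$ of lowest type for which the configuration equals $\{x,T_2(x),T_3(x)\}$. This selection is Borel. It is injective, because $x$ determines the configuration. It maps $\Omega_G$ into the $23$ bands, and in coordinates it is piecewise given by the maps \eqref{incidence}, whose Jacobians are at least $0.99$. Hence
$$
 0.99\,|\Omega_G|\le23\,|I\times J\times\T|.
$$
On the other hand, there are twelve corners and two signs, so
$$
 |\Omega_0|=24\,|W|\,|\Theta|\ge24\cdot0.99^2\,|I\times J\times\T|.
$$
Consequently $\gamma(G)=|\Omega_G|/|\Omega_0|\le23/(24\cdot0.99^3)<0.99$. This proves b), and Theorem \ref{T:coulomb} is established.

\end{document}
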